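\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rs}{r_{\mathrm{sps}}}
\newcommand{\rp}{r_{\mathrm{ph}}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title{Optimal upper bounds on the radii of stable photon spheres of static spherically symmetric black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far out a stable photon sphere can lie around a static, spherically symmetric, asymptotically flat black hole of mass $M$. The known bounds are $\rs<6M$ under trace and monotonicity conditions, and $\rs\le 3M$ under the null energy condition. We improve both to optimal form. From the null energy condition alone we prove $\rs<6M/[1+2\cos(2\psi/3)]$, where $\psi<\pi/2$ is the half-angle of the photon escape cone on the sphere. The right-hand side is always below $3M$ and tends to $2M$ as the potential well deepens. Under the trace and monotonicity conditions, without the null energy condition, we show that the best constant in place of $6$ is $\kappa=2/\sin^2\chi_*\simeq3.403$, where $\tan\chi_*=\sqrt2\tanh(\sqrt2\chi_*)$. If monotonicity is dropped, the best constant is $18/5$. These two bounds hold with the enclosed mass in place of $M$. For metrics with $g_{tt}g_{rr}=-1$, the trace condition gives $\rs<3M/2$. For each bound we construct smooth black holes whose stable photon spheres come arbitrarily close to it.
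\end{abstract}

\maketitle

\section{Introduction}

Much of what can be observed near a black hole is controlled by its circular null geodesics. They produce the relativistic images of strong lensing~\cite{Virbhadra}, fix the eikonal quasinormal frequencies~\cite{Cardoso}, and set the edge of the shadow probed by the Event Horizon Telescope~\cite{EHT}. In spherical symmetry these geodesics fill photon spheres, whose number and position depend on the matter around the black hole.

It is therefore useful to have bounds that do not refer to a matter model. Hod~\cite{Hod} showed that the weak energy condition and a nonpositive trace of the energy-momentum tensor confine the innermost photon sphere to $r\le3M$, where $M$ is the total mass. Ref.~\cite{Cvetic} related this sphere to the size of the shadow. Yang and L\"u~\cite{YangLu} proved that the outermost photon sphere, and hence every photon sphere, obeys $r\le 3M$ under the null energy condition alone. Recent work has treated higher dimensions~\cite{SongN,FuSong} and the observables associated with unstable photon spheres~\cite{Walia}.

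Stable photon spheres are less well understood. They occur outside black holes that obey the dominant energy condition~\cite{Liu} and inside shells of massless particles around a black hole~\cite{AndShell,AndRiojas}. They slow the decay of waves~\cite{Keir} and give rise to the Aschenbach effect~\cite{Wei}. Song, Fu and Cen~\cite{Song} obtained the bound $\rs<6m(\rs)\le6M$ from the inequalities
\begin{align}
\label{SFC}
\rho\ge|p|\;,\qquad T\le0\;,\qquad \rho'\le0\;,\qquad (m/r^3)'\le0\;,
\end{align}
where $\rho$ is the energy density, $p$ the radial pressure, $T$ the trace and $m(r)$ the enclosed mass. They refer to the first inequality as the weak energy condition, but do not use its tangential part $\rho+p_T\ge0$. If that part is included, the theorem of Yang and L\"u already gives $3M$. However, $3M$ is the radius of the \emph{unstable} Schwarzschild orbit, and its derivation takes no account of stability. This leaves two questions. How much farther in must a photon sphere lie in order to trap light? What is the best bound that follows from Eq.~(\ref{SFC}) itself?

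In this work we answer both. Under the null energy condition we prove
\begin{align}
\rs<\frac{6M}{1+2\cos(2\psi/3)}<3M\;,
\end{align}
where $\psi$ is the half-angle of the cone within which outgoing light escapes from the stable photon sphere. This strengthens the bound of Ref.~\cite{YangLu} for every stable photon sphere, with no further assumption on the matter, and it is optimal for every $\psi$. Under Eq.~(\ref{SFC}) we prove $\rs<\kappa\, m(\rs)$ with $\kappa\simeq3.403$, and we show that the supremum of $\rs/M$ is exactly $\kappa$. The supremum becomes exactly $3$ when the dominant energy condition is added, so in that class no constant multiple of $M$ improves on $3M$. We also find the optimal bound without monotonicity, which excludes the violations of $6M$ left open in Ref.~\cite{Song}, and the optimal bound $\rs<3M/2$ for metrics with $g_{tt}g_{rr}=-1$. Units are such that $G=c=1$.

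\section{Description of the system}\label{sec:system}

We use the notation of Refs.~\cite{Hod,Song}, in which the metric is
\begin{align}
\label{metric}
ds^2=-e^{-2\delta}\mu\,dt^2+\mu^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)\;,\qquad \mu=1-\frac{2m(r)}{r}\;.
\end{align}
The functions $\mu$ and $\delta$ are twice continuously differentiable for $r\ge r_H>0$, with $\mu(r_H)=0$ and $\mu>0$ for $r>r_H$. The horizon may be degenerate. For $T^\mu{}_\nu=\mathrm{diag}(-\rho,p,p_T,p_T)$, the Einstein equations give
\begin{align}
\label{einstein}
m'=4\pi r^2\rho\;,\qquad \delta'=-\frac{4\pi r(\rho+p)}{\mu}\;,
\end{align}
where a prime denotes $d/dr$. At the horizon we therefore have
\begin{align}
\label{horizon}
m(r_H)=\frac{r_H}{2}\;,\qquad p(r_H)=-\rho(r_H)\;,\qquad 8\pi r_H^2\rho(r_H)\le1\;,
\end{align}
the last relation being $\mu'(r_H)\ge0$. By asymptotic flatness we mean
\begin{align}
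\label{flat}
m\to M\;,\qquad \delta\to0\;,\qquad r^3p\to0\qquad (r\to\infty)\;.
\end{align}

In terms of
\begin{align}
\label{N}
T=-\rho+p+2p_T\;,\qquad \N=3\mu-1-8\pi r^2p\;,
\end{align}
the conservation law reads
\begin{align}
\label{TOV}
rp'+4p=\frac{\N(\rho+p)}{2\mu}+T\;.
\end{align}
These equations can also be used to construct solutions. Choose $r_H$ and smooth decaying functions $\rho$ and $p$ such that $\mu>0$ for $r>r_H$ and $(\rho+p)/\mu$ is smooth at $r_H$. Then Eq.~(\ref{einstein}) defines a black hole metric, and Eq.~(\ref{TOV}) gives its $T$ and $p_T$.

\section{Upper bounds on the radii of stable photon spheres}\label{sec:bounds}

An equatorial null geodesic has conserved energy $E=e^{-2\delta}\mu\dot t$ and angular momentum $L=r^2\dot\phi$. Its radial motion obeys
\begin{align}
\label{radial}
e^{-2\delta}\dot r^2=E^2-L^2U(r)\;,\qquad U=\frac{e^{-2\delta}\mu}{r^2}\;.
\end{align}
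Define
\begin{align}
\label{Q}
Q=-re^{-\delta}\N=e^{-\delta}\left(6m-2r+8\pi r^3p\right)\;.
\end{align}
From Eqs.~(\ref{einstein}) and (\ref{TOV}) we obtain
\begin{align}
\label{UQ}
U'=\frac{e^{-\delta}Q}{r^4}\;,\qquad Q'=2e^{-\delta}\left[8\pi r^2(\rho+p_T)-1\right]\;.
\end{align}
The second relation is the mass identity of Yang and L\"u, Eq.~(2.13) of Ref.~\cite{YangLu}, written with an integrating factor.

A photon sphere is a radius $\rp>r_H$ at which $U'=0$, that is, $\N=0$. We call it stable if it is a strict local minimum of $U$. By Eq.~(\ref{UQ}), a stable photon sphere satisfies
\begin{align}
\label{stable}
8\pi r^2(\rho+p_T)\ge1\;.
\end{align}
Conversely, strict inequality at a photon sphere gives $U''>0$, which is the stability criterion of Ref.~\cite{Song}.

A photon that leaves $\rs$ at an angle $\vartheta$ to the outward radial direction, as measured by a static observer, has $L^2/E^2=\sin^2\vartheta/U(\rs)$. By Eq.~(\ref{radial}), an outgoing photon clears the outer barrier if and only if $\vartheta<\psi$, where
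\begin{align}
\label{psi}
\sin^2\psi=\frac{U(\rs)}{U_+}\;,\qquad U_+=\max_{r\ge\rs}U(r)\;.
\end{align}
Stability implies $0<\psi<\pi/2$. Thus $\cos^2\psi$ is the relative depth of the well below the outer barrier, and $\cos\psi$ is the fraction of all emission directions for which that barrier is impassable.

We consider the following conditions on the matter outside the horizon. Each bound uses only the conditions named in its derivation.
\begin{itemize}
\item[(1).] The null energy condition,
\begin{align}
\rho+p\ge0\;,\qquad \rho+p_T\ge0\;.
\end{align}
\item[(2).] Nonnegative density and nonpositive trace,
\begin{align}
\rho\ge0\;,\qquad T\le0\;.
\end{align}
\item[(3).] Nonincreasing mean density,
\begin{align}
(m/r^3)'\le0\;.
\end{align}
\end{itemize}
Conditions (2) and (3) are contained in Eq.~(\ref{SFC}). Condition (3) is automatic when $\rho'\le0$, because $m-4\pi r^3\rho/3$ is then nondecreasing and is positive at $r_H$ by Eq.~(\ref{horizon}).

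\subsection{The bound from the null energy condition}\label{sec:nec}

Assume condition (1). We compare $U$ with the Schwarzschild potential of the same mass,
\begin{align}
U_M(r)=\frac{r-2M}{r^3}\;,\qquad U_M'(r)=\frac{2(3M-r)}{r^4}\;,\qquad U_M(3M)=\frac{1}{27M^2}\;.
\end{align}
Since $\rho+p\ge0$, we have $\delta\ge0$. For large $r$, where $\mu\ge1/2$, Eqs.~(\ref{einstein}) and (\ref{flat}) and an integration by parts give
\begin{align}
\frac{\delta(r)}{2}\le\int_r^\infty4\pi x(\rho+p)\,dx=\frac{M-m(r)}{r}+\int_r^\infty\frac{m-M+4\pi x^3p}{x^2}\,dx=o(1/r)\;.
\end{align}
Hence $Q+2r\to6M$ at infinity. Moreover, Eq.~(\ref{UQ}) and $\rho+p_T\ge0$ give $(Q+2r)'\ge2(1-e^{-\delta})\ge0$. Integrating from $r$ to infinity, we find that $1-e^{-\delta}$ is integrable and that
\begin{align}
\label{lambda}
Q\le2(3M-\lambda)\;,\qquad \lambda(r)\equiv r+\int_r^\infty\left(1-e^{-\delta}\right)dx\;.
\end{align}
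The function $\lambda$ is an affine parameter along radial light rays. It satisfies $\lambda\ge r$ and $0<\lambda'=e^{-\delta}\le1$. Equation~(\ref{UQ}) now yields
\begin{align}
\label{Uineq}
U'\le\frac{2\lambda'(3M-\lambda)}{r^4}\;.
\end{align}
Since $U'(\rs)=0$, we have $\rs\le\lambda(\rs)\le3M$, which is the bound of Ref.~\cite{YangLu}. It follows that there is a unique radius $r_c$ with $\lambda(r_c)=3M$, and that $\rs\le r_c\le3M$. We use Eq.~(\ref{Uineq}) separately on the two sides of $r_c$.

For $r>r_c$ the numerator in Eq.~(\ref{Uineq}) is negative, and $r\le\lambda$ gives
\begin{align}
\label{outside}
U'\le\frac{2\lambda'(3M-\lambda)}{\lambda^4}=\frac{d}{dr}U_M(\lambda(r))<0\;.
\end{align}
Both potentials vanish at infinity, so integration bounds the height of the barrier from below,
\begin{align}
\label{height}
U_+\ge U(r_c)\ge\frac{1}{27M^2}\;.
\end{align}

By Eq.~(\ref{outside}) and stability, $U_+$ is attained at a radius $r_+$ with $\rs<r_+\le r_c\le3M$. On $[\rs,r_+]$ we have $0\le3M-\lambda\le3M-r$ and $\lambda'\le1$, so Eq.~(\ref{Uineq}) gives $U'\le U_M'$. This inequality is strict near $\rs$, because $U'(\rs)=0<U_M'(\rs)$. Integration bounds the depth of the well from above,
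\begin{align}
\label{depth}
U_+-U(\rs)<U_M(r_+)-U_M(\rs)\le\frac{1}{27M^2}-U_M(\rs)\;.
\end{align}

Combining Eqs.~(\ref{psi}), (\ref{height}) and (\ref{depth}), and writing $z=3M/\rs>1$, we obtain
\begin{align}
\label{cubic}
\cos^2\psi<1-27M^2U_M(\rs)=(z-1)^2(2z+1)\;.
\end{align}
The cubic is increasing for $z\ge1$. By the triple-angle formula it equals $\cos^2\psi$ at $z=\frac12+\cos(2\psi/3)$, and this value exceeds $1$. We arrive at
\begin{align}
\label{boundA}
\rs<\frac{6M}{1+2\cos(2\psi/3)}<3M\;.
\end{align}
For $\rs>2M$, Eq.~(\ref{cubic}) says that the escape cone is wider than Synge's cone~\cite{Synge} at the same radius in the Schwarzschild spacetime of mass $M$.

\subsection{The bound from the trace condition}\label{sec:trace}

We now drop condition (1) and assume condition (2). Introduce
\begin{align}
\label{yw}
y=\sqrt\mu\;,\qquad w=\frac{1+3\mu+8\pi r^2p}{2\sqrt\mu}\;,\qquad\text{so that}\qquad \N=2y(3y-w)\;.
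\end{align}
Photon spheres are the points where $w=3y$. The quantity $4w^2$ was used by Karageorgis and Stalker~\cite{KS} in their proof of Andr\'easson's inequality $2m/r\le8/9$~\cite{And}. They showed that $w\le2$ for a regular center, nonnegative pressures and $T\le0$. That estimate is not available here, since $w$ diverges at a nondegenerate horizon.

Differentiating Eq.~(\ref{yw}) and using Eqs.~(\ref{einstein}) and (\ref{TOV}), we find
\begin{align}
2ryw'=-16\pi r^2p+\frac{\N(1-\mu+8\pi r^2p)}{2\mu}+8\pi r^2T\;.
\end{align}
Eliminating $p$ in favor of $w$ turns this into
\begin{align}
\label{weq}
ryw'=F(w,y)+4\pi r^2T\;,\qquad F(w,y)=1-w^2+3wy-3y^2\;.
\end{align}

We first need a point from which to integrate. For any photon sphere $\rp$ there is a radius $r_0\in(r_H,\rp]$ such that
\begin{align}
\label{start}
w(r_0)\le3y(r_0)\le\sqrt3\;.
\end{align}
If $\N\ge0$ at points arbitrarily close to the horizon, we take one of them with $\mu\le1/3$. Otherwise $\N$ is negative from the horizon up to its first zero $r_0\le\rp$, and we use Hod's argument~\cite{Hod}. On this interval Eq.~(\ref{TOV}) gives $(r^4p)'\le0$ wherever $p>0$. Since $p(r_H)\le0$, it follows that $p(r_0)\le0$. Then $\N(r_0)=0$ gives $\mu(r_0)\le1/3$, which proves Eq.~(\ref{start}).

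Next we compare with the Schwarzschild solution that has the same horizon radius,
\begin{align}
y_H=\sqrt{1-\frac{r_H}{r}}\;,\qquad w_H=\frac{1+3y_H^2}{2y_H}\ge\sqrt3\;,\qquad rw_H'=\frac{F(w_H,y_H)}{y_H}\;.
\end{align}
Since $\rho\ge0$, we have $y\le y_H$. For $0<y\le y_H$,
\begin{align}
y^2\,\frac{\partial}{\partial y}\frac{F(w_H,y)}{y}=w_H^2-1-3y^2\ge\frac{(1+3y_H^2)(1-y_H^2)}{4y_H^2}>0\;.
\end{align}
Thus $rw_H'\ge F(w_H,y)/y$, and Eq.~(\ref{weq}) with $T\le0$ gives
\begin{align}
ry(w-w_H)'\le F(w,y)-F(w_H,y)=(3y-w-w_H)(w-w_H)\;.
\end{align}
By Eq.~(\ref{start}), $w\le w_H$ at $r_0$. An integrating factor then shows that $w\le w_H$ for all $r\ge r_0$. At $r=\rp$ this means $9\mu\le w_H^2$, or
\begin{align}
\label{quadratic}
36(r-2m)(r-r_H)\le(4r-3r_H)^2\;.
\end{align}
The larger root of the corresponding quadratic equation in $r$ is
\begin{align}
\label{R}
\mathcal R(m,r_H)=\frac{3}{10}\left[6m+r_H+\sqrt{36m^2-28mr_H+6r_H^2}\right]\;.
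\end{align}
The radicand equals both $(4m-r_H)^2+5(2m-r_H)^2$ and $(6m-r_H)^2-r_H(16m-5r_H)$. For $m\ge r_H/2$ it follows that $\mathcal R$ increases with $m$ and that $3m\le\mathcal R<18m/5$, with $\mathcal R=3m$ only at $m=r_H/2$. Since $m(\rp)\le M$, every photon sphere, stable or not, obeys
\begin{align}
\label{boundB}
\rp\le\mathcal R\big(m(\rp),r_H\big)\le\mathcal R(M,r_H)<\frac{18}{5}M\;.
\end{align}

\subsection{The bound for a nonincreasing mean density}\label{sec:mono}

Assume conditions (2) and (3). Write $y=\cos\chi$ with $0<\chi<\pi/2$, so that $\sin^2\chi=2m/r$. Condition (3) says that $\sin\chi/r$ is nonincreasing, that is,
\begin{align}
\label{chi}
ry\chi'\le\sin\chi\;.
\end{align}
As in Buchdahl's theorem~\cite{Buchdahl}, the extremal configuration has uniform density, although here it is traceless instead of isotropic. It is described by
\begin{align}
\label{W}
W(\chi)=\cos\chi+\sqrt2\,\sin\chi\,\coth(\sqrt2\chi)\;.
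\end{align}
We need three properties of this function.

First, $K=\sqrt2\coth(\sqrt2\chi)$ satisfies $dK/d\chi=2-K^2$, and therefore
\begin{align}
\label{W1}
W_\chi\equiv\frac{dW}{d\chi}=K\cos\chi+(1-K^2)\sin\chi=\frac{F(W,\cos\chi)}{\sin\chi}\;.
\end{align}

Second, $W$ is decreasing. With $S=\sinh(\sqrt2\chi)$ and $C=\cosh(\sqrt2\chi)$, the function $S^2W_\chi=\sqrt2SC\cos\chi+(S^2-2C^2)\sin\chi$ vanishes at $\chi=0$. Its derivative is
\begin{align}
\frac{d}{d\chi}\left(S^2W_\chi\right)=3S\left(S\cos\chi-\sqrt2\,C\sin\chi\right)\;,
\end{align}
which is negative because $\tanh(\sqrt2\chi)<\sqrt2\chi<\sqrt2\tan\chi$. Hence $W_\chi<0$ on $(0,\pi/2)$.

Third,
\begin{align}
\label{W3}
W-3\cos\chi=K\cos\chi\;g(\chi)\;,\qquad g(\chi)=\tan\chi-\sqrt2\tanh(\sqrt2\chi)\;.
\end{align}
The function $g$ is strictly convex, has $g(0)=0$ and slope $-1$ at the origin, and is positive when $\tan\chi\ge\sqrt2$. It therefore has exactly one zero $\chi_*$ in $(0,\pi/2)$. We have $W>3\cos\chi$ precisely when $\chi>\chi_*$, and also $\cos^2\chi_*>1/3$.

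Now let $D(r)=w(r)-W(\chi(r))$. Using $T\le0$ and $W_\chi<0$ together with Eqs.~(\ref{weq}), (\ref{chi}) and (\ref{W1}), we get
\begin{align}
\label{D}
ryD'\le F(w,y)-W_\chi\sin\chi=F(w,y)-F(W,y)=(3y-w-W)D\;.
\end{align}
At the radius $r_0$ of Eq.~(\ref{start}) we have $\cos^2\chi\le1/3$, so $\chi>\chi_*$ and $w\le3y<W$. Hence $D(r_0)<0$, and Eq.~(\ref{D}) keeps $D$ negative for all $r\ge r_0$. At a photon sphere this gives $3\cos\chi=w<W$, so that $\chi>\chi_*$. We conclude that every photon sphere obeys
\begin{align}
\label{boundC}
\rp<\kappa\,m(\rp)\le\kappa M\;,\qquad \kappa=\frac{2}{\sin^2\chi_*}\;,\qquad \tan\chi_*=\sqrt2\tanh(\sqrt2\chi_*)\;.
\end{align}
The root is $\chi_*\simeq0.8735$, which gives $\kappa\simeq3.403$.

\subsection{The bound for metrics with $g_{tt}g_{rr}=-1$}\label{sec:ned}

Finally, assume condition (2) and $\delta\equiv0$, which is equivalent to $p=-\rho$. The black holes of nonlinear electrodynamics have metrics of this form. Here $T=2(p_T-\rho)$, so condition (2) follows from the dominant energy condition $\rho\ge|p|,|p_T|$.

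Equation~(\ref{TOV}) becomes $(r^4\rho)'=-r^3T\ge0$, and hence
\begin{align}
\label{tail}
M-m(r)=\int_r^\infty4\pi x^2\rho\,dx\ge4\pi r^3\rho(r)\;.
\end{align}
At $r=\rs$, the condition $\N=0$ gives $m=(r+4\pi r^3\rho)/3$, while Eq.~(\ref{stable}) and $p_T\le\rho$ give $16\pi r^2\rho\ge1$. Therefore
\begin{align}
M\ge\frac{\rs}{3}\left[1+16\pi\rs^2\rho(\rs)\right]\ge\frac23\,\rs\;.
\end{align}
If $M=2\rs/3$, then $16\pi r^2\rho=\rs^2/r^2<1$ for all $r>\rs$. Equation~(\ref{UQ}) would then make $Q$ and $U'$ negative there, contrary to stability. Thus
\begin{align}
\label{boundD}
\rs<\frac32M\;.
\end{align}

\section{Existence of stable photon spheres approaching the bounds}\label{sec:sharp}

We now show that the bounds cannot be lowered. All the black holes constructed below are smooth and have a regular horizon, and their stable photon spheres have $U''>0$.

\subsection{Shells with vanishing radial pressure}

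Fix $R\in(2M,3M)$ and $0<d<R-2M$. Let $H(x)$ be smooth, equal to $0$ for $x\le-1$ and to $1$ for $x\ge0$, with positive derivative in between. Take the Einstein cluster ansatz~\cite{Einstein}
\begin{align}
p=0\;,\qquad m(r)=\frac M3+\frac{2M}{3}H\!\left(\frac{r-R}{d}\right)\;,\qquad r_H=\frac{2M}{3}\;.
\end{align}
Then $\rho\ge0$, and Eq.~(\ref{TOV}) gives $p_T=\rho(1-\mu)/(4\mu)\ge0$. The null, weak and strong energy conditions all hold.

The function $\N=2-6m/r$ is positive at $R-d$ and negative at $R$. At any zero in between, $H=(r-M)/(2M)$ lies in a fixed compact subset of $(0,1)$. For small $d$ we therefore have $m'>1/3$ and $\N'<0$ there. So the zero is unique, and it is a stable photon sphere.

The potential increases from $\rs$ to $3M$ and equals $U_M$ for $r\ge R$, so $U_+=1/(27M^2)$. In the shell, $U'/U=-\N/(r\mu)$ is bounded uniformly in $d$. Hence
\begin{align}
\rs\to R\;,\qquad \sin^2\psi\to27M^2U_M(R)\qquad(d\to0)\;,
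\end{align}
which is equality in Eq.~(\ref{cubic}). As $R$ runs through $(2M,3M)$, the limiting angle increases through all of $(0,\pi/2)$. At fixed small $d$ the angle depends continuously on $R$, so a shift of $R$ that vanishes with $d$ holds $\psi$ at any prescribed value. Thus Eq.~(\ref{boundA}) is optimal for every $\psi$.

\subsection{Black holes satisfying all the conditions}\label{sec:three}

We next show that $\rs/M$ can approach $3$ even when Eq.~(\ref{SFC}) and the dominant energy condition both hold. Let $R_0=\sqrt{2/3}$, $R_1=(1+\eta)R_0$ and $R_2=(1+2\eta)R_0$, with $\eta>0$ small. Choose a smooth nonincreasing $\rho$ with $8\pi\rho=3$ for $r\le R_1$ and $\rho=0$ for $r\ge R_2$. Take a small horizon radius $r_H=\epsilon$, write $h=\epsilon/r$, and set
\begin{align}
p=(1-kh)P\;,\qquad P(r)=\frac12\int_r^\infty x\rho(x)\,dx\;,\qquad k=1+\frac{\rho(\epsilon)}{P(\epsilon)}\;.
\end{align}
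For $\epsilon\le r\le R_1$ we have exactly
\begin{align}
\label{core}
\mu&=1-r^2-\frac{\epsilon(1-\epsilon^2)}{r}=(1-h)(1-r^2-\epsilon r-\epsilon^2)\;,\\
\rho+p&=(1-h)\left[\rho+P+\frac{\rho^2\epsilon(r+\epsilon)}{4P(\epsilon)}\right]\;,
\end{align}
so the horizon is regular. For $R_1\le r\le R_2$, monotonicity gives $0\le P\le\rho\,(R_2^2-r^2)/4$.

Put $s=2/3-r^2$ and let $\epsilon,\eta\to0$. Then $k\to7$ and $hr\to0$. Up to errors that tend to zero uniformly on the region where $\rho>0$,
\begin{align}
\frac p\rho\simeq\frac s4-\frac{7h}{6}\;,\qquad
\frac{rp'}{\rho}\simeq-\frac{r^2}{2}+\frac{7h}{6}\;,\qquad
\frac{\rho+p}{\rho\mu}\simeq\frac{1+s/4}{1-r^2}\;,\qquad
\N\simeq3s\Big(1-\frac{r^2}{4}\Big)-3h\;.
\end{align}
In particular $|p|\le\rho$. Substitution into Eq.~(\ref{TOV}) gives
\begin{align}
\frac T\rho\simeq\Theta(r)-\frac{7h}{4}\;,\qquad \Theta=-\frac{r^2}{2}+s-\frac{3s}{2}\,\frac{(1-r^2/4)(1+s/4)}{1-r^2}\;.
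\end{align}
On $[0,R_0]$ the subtracted term lies between $3s/2$ and $7/6$, so $-3/2\le\Theta\le-1/3$. On $[R_0,R_2]$ we have $\Theta\to-1/3$. Hence $T\le0$ for small $\epsilon$ and $\eta$, which also gives $p_T\le(\rho-p)/2\le\rho$. In the other direction, $2p_T/\rho=1+(T-p)/\rho\ge-5/4-o(1)$. The dominant energy condition and Eq.~(\ref{SFC}) are therefore satisfied.

At any fixed $r\in(0,R_0)$, $\N$ is positive for small $\epsilon$ and $\eta$, whereas $\N(R_1)\le2-3R_1^2<0$. So there is a photon sphere inside $R_1$ whose radius tends to $R_0$. On it $8\pi r^2(\rho+p_T)\to8/3$, so it is stable. Since $M\to R_0^3/2=R_0/3$, we obtain $\rs/M\to3$.

\subsection{Traceless cores and shells}

The examples for Eqs.~(\ref{boundB}) and (\ref{boundC}) use a common truncation. Suppose that a traceless solution with $|p|\le\rho$ has a stable photon sphere on which $\mu>1/3$. Then $p>0$ there, by Eq.~(\ref{N}). In a thin layer just outside this sphere, keep $\rho$ and replace $p$ by $\zeta p$, where $\zeta(r)$ decreases smoothly from $1$ to $0$. By Eq.~(\ref{TOV}) the new trace is
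\begin{align}
T=r\zeta'p+\frac{\zeta G(1)-G(\zeta)}{2\mu}\;,\qquad G(\zeta)=(3\mu-1-8\pi r^2p\,\zeta)(\rho+\zeta p)\;.
\end{align}
Since $G$ is concave in $\zeta$ and $G(0)>0$, we have $G(\zeta)\ge\zeta G(1)$ and thus $T\le0$. In a second thin layer, keep $p=0$ and let $\rho$ decrease smoothly to zero. There $T=-(3\mu-1)\rho/(2\mu)\le0$.

After a constant shift of $\delta$, the result is an asymptotically flat black hole with $|p|\le\rho$, $T\le0$ and the same stable photon sphere. Its mass $M$ is as close to $m(\rs)$ as we wish. The truncation also preserves $\rho'\le0$ if this held before.

\emph{Optimality of Eq.~(\ref{boundC}).} Take $8\pi\rho=3$ and $r_H=\epsilon$, so that $\mu$ is given by Eq.~(\ref{core}). Let $\ell$ be the proper distance from the horizon and $\alpha=e^{-\delta}\sqrt\mu$ the lapse. The field equations imply $(r^2\alpha_\ell)_\ell=4\pi r^2(2\rho+T)\alpha$. We therefore obtain $T=0$ by solving the linear problem
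\begin{align}
\label{lapse}
(r^2\alpha_\ell)_\ell=3r^2\alpha\;,\qquad \alpha(0)=0\;,\qquad \alpha_\ell(0)=1\;.
\end{align}
The function $r(\ell)$ solves $r_{\ell\ell}=\mu'(r)/2$ with $r_\ell(0)=0$ and $\mu'(\epsilon)>0$. It is analytic and even, and so $\alpha$ is analytic and odd. Hence $e^{-\delta}=\alpha/r_\ell$ is a positive analytic function of $r$ at the horizon, which is therefore regular.

For constant $\rho$ and $T=0$, Eq.~(\ref{TOV}) takes the form
\begin{align}
\left[r^3\alpha(\rho+p)\right]'=4\rho\,r^2\alpha\;.
\end{align}
By Eq.~(\ref{lapse}), $\alpha$ is positive and increasing. Integrating from the horizon then gives $0\le\rho+p\le4\rho/3$. Thus $|p|\le\rho$ and $p_T=(\rho-p)/2>0$ for every small $\epsilon$.

On compact subsets of $0<r<1$ the functions $p$ are thus uniformly bounded, and by Eq.~(\ref{TOV}) so are their derivatives. Along a sequence $\epsilon\to0$ they converge locally uniformly to a bounded solution of Eq.~(\ref{TOV}) with $T=0$ and $\mu=1-r^2$. For this limit $r=\sin\chi$, and Eq.~(\ref{D}) holds with equality. As $r\to0$, both $w$ and $W$ tend to $2$, so $D\to0$ and $3y-w-W\to-1$. A nonzero solution of that linear equation would grow in magnitude as $r\to0$. Hence $D\equiv0$.

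By Eqs.~(\ref{yw}) and (\ref{W3}), the limiting $\N$ changes sign at $r=\sin\chi_*$. For small $\epsilon$ in the sequence there is therefore a photon sphere on which
\begin{align}
\frac{r}{m}\to\kappa\;,\qquad \mu\to\cos^2\chi_*>\frac13\;,\qquad 8\pi r^2(\rho+p_T)>3r^2\to\frac6\kappa>1\;.
\end{align}
It is stable, and the truncation applies. We obtain black holes that satisfy all of Eq.~(\ref{SFC}) and have $\rs/M\to\kappa$. They violate $\rho+p_T\ge0$ in the layer where $p$ is switched off, as they must by Eq.~(\ref{boundA}).

\emph{Optimality of Eq.~(\ref{boundB}).} Here we use a thin traceless shell; such shells are studied in Refs.~\cite{KS,AndRiojas}. Fix $r_H$ and $M_1>r_H/2$. Set $R=\mathcal R(M_1,r_H)>3M_1$ and $y_1=\sqrt{1-2M_1/R}$. Equality in Eq.~(\ref{quadratic}) means $w_H(R)=3y_1$, and we have $1/\sqrt3<y_1<y_H(R)$.

Take vacuum for $r\le R$. Let $\rho$ rise smoothly and monotonically to $1/d$ on $[R,R+d^2]$ and stay constant afterwards. As $d\to0$, $y$ falls from $y_H(R)$ to $1/\sqrt3$ across a layer of width $O(d)$. In this layer define $w$, and hence $p$, by Eq.~(\ref{weq}) with $T=0$. The coefficients of that equation are bounded uniformly in $d$, so $w=3y_1+O(d)$ and $p$ is bounded. Equation~(\ref{TOV}) then gives $|p'|\le\mathrm{const}\times(\rho+|p|)$. Since $p(R)=0$ and $\rho$ is nondecreasing, Gronwall's inequality gives $|p|\le O(d)\,\rho$.

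The function $\N=2y(3y-w)$ vanishes at a point where $y=y_1+O(d)$. This point lies beyond $R+d^2$, because $y$ changes only by $O(d)$ on $[R,R+d^2]$. There $\rho+p_T>1/d$ and $\mu>1/3$, so it is a stable photon sphere to which the truncation applies. We obtain $\rs\to\mathcal R(M_1,r_H)$ and $M\to M_1$. Thus Eq.~(\ref{boundB}) is approached at every ratio $r_H/M\in(0,2)$. Letting $r_H/M\to0$ shows that the constant $18/5$ is optimal.

\subsection{Black holes with $g_{tt}g_{rr}=-1$}

Take $p=-\rho$. For $r\ge M$ use the Reissner--Nordstr\"om profile $8\pi\rho=q^2/r^4$, $m=M-q^2/(2r)$, with $M^2<q^2<9M^2/8$. In this region $\mu>0$, and there is a stable photon sphere at
\begin{align}
\rs=\frac12\left(3M-\sqrt{9M^2-8q^2}\right)>M\;.
\end{align}
Continue $\rho$ smoothly inward with $-4\le r\rho'/\rho\le0$, making it constant for $r\le M-d$. As $d\to0$, the value of $m$ at $r=0$ tends to $M-2q^2/(3M)>0$. For small $d$, $\mu$ is therefore negative near $r=0$ and has a largest zero $r_H\in(0,M)$, which we take as the horizon.

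Since $p_T=-\rho-r\rho'/2$ lies in $[-\rho,\rho]$, the dominant energy condition and Eq.~(\ref{SFC}) hold. Letting $q^2\to9M^2/8$ gives $\rs\to3M/2$, so Eq.~(\ref{boundD}) is optimal.

\section{Discussion and conclusion}

We have obtained the following results for stable photon spheres of static, spherically symmetric, asymptotically flat black holes in Einstein gravity.
\begin{itemize}
\item[(1).] Null energy condition. Every stable photon sphere satisfies
\begin{align}
\rs<\frac{6M}{1+2\cos(2\psi/3)}\;,
\end{align}
and this is optimal for each escape angle $\psi\in(0,\pi/2)$. The limiting value $3M$ can be approached even under Eq.~(\ref{SFC}) and the dominant energy condition, but only by wells whose relative depth tends to zero.

\item[(2).] Trace condition. If $\rho\ge0$ and $T\le0$, then
\begin{align}
\rs\le\frac{3}{10}\left[6M+r_H+\sqrt{36M^2-28Mr_H+6r_H^2}\right]<\frac{18}{5}M\;.
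\end{align}
If $m/r^3$ is also nonincreasing, then
\begin{align}
\rs<\kappa M\;,\qquad\kappa\simeq3.403\;.
\end{align}
Both bounds are optimal, and the second is the sharp form of the bound of Ref.~\cite{Song}. They hold with $m(\rs)$ in place of $M$, and in that form they use the matter conditions only inside the sphere.

\item[(3).] Metrics with $g_{tt}g_{rr}=-1$. If $\rho\ge0$ and $T\le0$, and in particular under the dominant energy condition, the optimal bound is
\begin{align}
\rs<\frac32M\;.
\end{align}
\end{itemize}

Two consequences concern the propagation of light.
\begin{itemize}
\item Trapping. If the outer barrier is impassable for a tenth of the emission directions at $\rs$, then $\rs<2.84M$. If it is impassable for half of them, then $\rs<2.37M$. A well of the same depth at a larger radius requires a violation of the null energy condition or of the Einstein equations.

\item Shadow. The shadow radius is $r_{\mathrm{sh}}=(\max U)^{-1/2}$. The estimate $U(r_c)\ge1/(27M^2)$ in Eq.~(\ref{height}) uses only the existence of some photon sphere, so $r_{\mathrm{sh}}\le3\sqrt3M$ follows from the null energy condition alone. The proofs in Refs.~\cite{YangLu,FuSong} assume both the weak and the strong energy conditions.
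\end{itemize}

The examples of Sec.~\ref{sec:sharp} are specified through their energy-momentum tensors. They establish optimality under the stated conditions, but we have not derived them from a matter Lagrangian or examined their dynamical stability. A particular matter model may obey a smaller bound. The optimal dependence on $\psi$ when the trace and monotonicity conditions are imposed together with the null energy condition also remains open.

\begin{thebibliography}{99}
\bibitem{Virbhadra} K.~S.~Virbhadra and G.~F.~R.~Ellis, Phys. Rev. D \textbf{62}, 084003 (2000).
\bibitem{Cardoso} V.~Cardoso, A.~S.~Miranda, E.~Berti, H.~Witek and V.~T.~Zanchin, Phys. Rev. D \textbf{79}, 064016 (2009).
\bibitem{EHT} Event Horizon Telescope Collaboration, Astrophys. J. Lett. \textbf{875}, L1 (2019).
\bibitem{Hod} S.~Hod, ``Upper bound on the radii of black-hole photonspheres,'' Phys. Lett. B \textbf{727}, 345 (2013), arXiv:1701.06587.
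\bibitem{Cvetic} M.~Cveti\v{c}, G.~W.~Gibbons and C.~N.~Pope, Phys. Rev. D \textbf{94}, 106005 (2016), arXiv:1608.02202.
\bibitem{YangLu} R.-Q.~Yang and H.~L\"u, ``Universal bounds on the size of a black hole,'' Eur. Phys. J. C \textbf{80}, 949 (2020), arXiv:2001.00027.
\bibitem{SongN} Y.~Song, J.~Fu and Y.~Cen, ``Bounds on the photon sphere radius for spherically symmetric black holes in $n$-dimensional Einstein gravity,'' arXiv:2601.01451.
\bibitem{FuSong} J.~Fu and Y.~Song, ``The shadow radius lower bound is more robust than the photon sphere radius lower bound in $n$-dimensional Einstein gravity,'' arXiv:2606.27795.
\bibitem{Walia} R.~Kumar Walia, B.~Georgiev and C.-k.~Chan, ``Universal bounds on black hole observables imposed by energy conditions,'' arXiv:2607.11840.
\bibitem{Liu} H.-S.~Liu, Z.-F.~Mai, Y.-Z.~Li and H.~L\"u, Sci. China Phys. Mech. Astron. \textbf{63}, 240411 (2020), arXiv:1907.10876.
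\bibitem{AndShell} H.~Andr\'easson, Ann. Henri Poincar\'e \textbf{22}, 4271 (2021).
\bibitem{AndRiojas} H.~Andr\'easson and M.~Riojas, ``A sharp lower compactness bound and rigidity for static spherical shells,'' arXiv:2612.51001.
\bibitem{Keir} J.~Keir, Class. Quantum Grav. \textbf{33}, 135009 (2016).
\bibitem{Wei} S.-W.~Wei and Y.-X.~Liu, Phys. Dark Univ. \textbf{43}, 101409 (2024).
\bibitem{Song} Y.~Song, J.~Fu and Y.~Cen, ``The existence and upper bound for stable photon spheres in static spherically symmetric black holes,'' arXiv:2508.19823.
\bibitem{Synge} J.~L.~Synge, Mon. Not. R. Astron. Soc. \textbf{131}, 463 (1966).
\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, ``Sharp bounds on $2m/r$ for static spherical objects,'' Class. Quantum Grav. \textbf{25}, 195021 (2008), arXiv:0707.3632.
\bibitem{And} H.~Andr\'easson, J. Differential Equations \textbf{245}, 2243 (2008), arXiv:gr-qc/0702137.
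\bibitem{Buchdahl} H.~A.~Buchdahl, Phys. Rev. \textbf{116}, 1027 (1959).
\bibitem{Einstein} A.~Einstein, Ann. Math. \textbf{40}, 922 (1939).
\end{thebibliography}

\end{document}
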